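\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\so}{\mathfrak{so}(n+1)}

\begin{document}

\title[Energy convexity for conformal-harmonic maps]{A short proof of energy
convexity for conformal-harmonic maps on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal-harmonic maps on a 4-manifold are the critical points of the intrinsic
Paneitz energy. Lin and Zhu stated a convexity inequality for this energy at
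sphere-valued critical points of small bienergy, on every compact locally
conformally flat 4-manifold with boundary.

In that generality the statement is false, as an explicit example shows. We give a
short proof of it on every manifold where it is true: on a compact 4-manifold with
boundary, locally conformally flat or not, it holds if and only if the Paneitz
operator with Dirichlet conditions is positive. The proof uses no regularity theory
for biharmonic maps. It needs only Sobolev's inequality, the $L^2$ theory of the
Laplacian and the one-dimensional Hardy inequality.
\end{abstract}
\maketitle

\section{Introduction}

On a surface, the Dirichlet energy of a map depends only on the conformal class of
the metric, and much of the theory of harmonic maps from surfaces rests on this
fact, see \cite{He02}. B\'erard \cite{Be08} found a functional with the same
invariance in every even dimension. On a 4-manifold $(\M,g)$ it is the
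\textit{intrinsic Paneitz energy}
\begin{equation}\label{energy}
\E(u)=\int_\M |\tau(u)|^2+K(\nabla u,\nabla u),\qquad
K:=\tfrac23\,{\rm Sc}\,g-2\,{\rm Ric},
\end{equation}
where $\tau(u)$ is the tension field. Its critical points are the
\textit{conformal-harmonic maps}. Without the curvature term one gets the
\textit{intrinsic biharmonic maps}. For maps into a Euclidean space, $\E$ is the
quadratic form $\Q(\phi):=\Q(\phi,\phi)$ of the Paneitz operator \cite{Pa83}, where
\[
\Q(\phi,\psi):=\int_\M \Delta\phi\cdot\Delta\psi+K(\nabla\phi,\nabla\psi).
\]
Throughout, $\M$ is a compact connected Riemannian 4-manifold with nonempty smooth
boundary, and the target is the unit sphere $\Sp^n\subset\R^{n+1}$, $n\geq1$. The
lowest Dirichlet eigenvalue of the Paneitz operator is
\[
\lambda_1(\M):=\inf\Big\{\Q(f):\ f\in W^{2,2}_0(\M,\R),\ \int_\M f^2=1\Big\}.
\]

Existence of conformal-harmonic maps was studied by Biquard and Madani \cite{BM12},
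and the regularity of biharmonic maps in dimension four is well understood, see e.g.\
\cite{CWY99,St03,Wa04,Ku08,LR08}. Our subject is uniqueness, in the quantitative
form known as energy convexity. For harmonic maps of small energy on the disk this is
due to Colding and Minicozzi \cite{CM08}. Hineman, Huang and Wang \cite{HHW14} treated
extrinsic biharmonic maps, and Laurain and Lin \cite{LL21} treated intrinsic
biharmonic maps from the unit 4-ball into spheres. See \cite{LRT26} for a recent use
of such inequalities in min-max theory.

Let us call a pair of maps $u,v\in W^{2,2}(\M,\Sp^n)$
\textit{$\epsilon$-admissible} if $u$ is weakly conformal-harmonic, $u=v$ and
$\partial_\nu u=\partial_\nu v$ on $\partial\M$, and
\[
\int_\M|\Delta u|^2\leq\epsilon,\qquad \int_\M|\nabla v|^4\leq\epsilon .
\]
We say that \textit{energy convexity holds on $\M$} if there are $\epsilon_0,C>0$,
depending only on $\M$, such that every $\epsilon_0$-admissible pair satisfies
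\begin{equation}\label{convexity}
\frac1C\int_\M|\Delta v-\Delta u|^2\leq\E(v)-\E(u).
\end{equation}
The main theorem of Lin and Zhu \cite[Theorem 1.2]{LZ22} asserts that energy convexity
holds whenever $\M$ is locally conformally flat. Our purpose is to give a simple proof
of this theorem. It cannot be proved exactly as stated, because of the following
example, which is verified in Appendix \ref{app}.

\begin{prop}\label{example}
Let $\Sigma$ be a closed hyperbolic 3-manifold, and let $\M=[0,\pi]\times\Sigma$ carry
the metric $dt^2+g_\Sigma$. Then $\M$ is locally conformally flat. The maps
\[
v_s=\big(\cos(s\sin^2t),\ \sin(s\sin^2t),\ 0,\dots,0\big),\qquad s\in\R,
\]
are all conformal-harmonic, have the same values and normal derivatives on
$\partial\M$, and satisfy $\E(v_s)=0$. In particular, energy convexity fails on $\M$,
and so does the uniqueness asserted in \cite[Corollary 1.6]{LZ22}.
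\end{prop}

What is missing is a linear condition on $\M$. Our main result proves
\eqref{convexity}, with the hypotheses of \cite{LZ22} on $u$ and $v$ unchanged, on
every manifold where it is true.

\begin{thm}\label{main}
For every $\M$ there are $\epsilon_1,C>0$, depending only on $\M$, such that every
$\epsilon$-admissible pair with $\epsilon\leq\epsilon_1$ satisfies
\begin{equation}\label{expansion}
\big|\E(v)-\E(u)-\Q(v-u)\big|\leq C\epsilon^{1/4}\int_\M|\Delta v-\Delta u|^2 .
\end{equation}
Moreover, energy convexity holds on $\M$ if and only if $\lambda_1(\M)>0$.
\end{thm}

\begin{rmk}
The condition $\lambda_1(\M)>0$ is conformally invariant, and it appears in Case's work
\cite{Ca18} on the linear boundary value problem. It holds if $g$ is globally conformal
to a flat metric, and also if $\M$ is simply connected and locally conformally flat,
see Remark \ref{positive}.

The argument in \cite[Section 4]{LZ22} cuts $\M$ into pieces and uses a flat conformal
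metric on each. Since $v-u$ need not vanish where the pieces meet, integrating by parts
and changing the metric in $\E$ both produce interface terms, which are omitted there.
This difficulty does not arise when the flat metrics fit together, and that case is
contained in Theorem \ref{main}.
\end{rmk}

The whole analytic content of Theorem \ref{main} lies in the following inequality of
Hardy type.

\begin{thm}\label{hardy}
There are $\epsilon_1,C>0$, depending only on $\M$, with the following property. If
$u\in W^{2,2}(\M,\Sp^n)$ is weakly conformal-harmonic and
$\int_\M|\Delta u|^2\leq\epsilon\leq\epsilon_1$, then
\[
\int_\M|w|^2|\Delta u|^2\leq C\epsilon^{1/2}\int_\M|\Delta w|^2
\qquad\text{for all } w\in W^{2,2}_0(\M,\R^{n+1}).
\]
\end{thm}

In \cite{LL21,LZ22}, estimates of this kind come from an $\epsilon$-regularity theorem
for the fourth order system, built on \cite{LR08,LaR13}, which bounds three derivatives
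of $u$ pointwise. This is combined with a second order Hardy inequality and, in
\cite{LZ22}, with a conformally flat atlas. We use none of these, and we do not even
need to know that $u$ is continuous. Instead we solve one linear second order Dirichlet
problem and use its solution as a test function. This bounds $\rho\,\tau(u)$ in $L^4$,
where $\rho$ is comparable to the distance to $\partial\M$, and that is enough.

Several ingredients are borrowed. The reduction of convexity to a weighted inequality,
through the fact that the normal part of $v-u$ is quadratically small, comes from
\cite{CM08}. Pairing an interior estimate with a Hardy inequality follows
\cite{HHW14,LL21}. Testing the equation with infinitesimal rotations is classical, see
\cite{He02} for harmonic maps and \cite{CWY99,St03,Wa04s,LR08,HM12} for the resulting
divergence forms of biharmonic map equations. The view of the intrinsic equation as a
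second order equation for $\tau(u)$ goes back to Jiang \cite{Ji86}, see also Moser
\cite{Mo08}. Finally, duality is the standard way to estimate very weak solutions of
linear equations.

As in \cite{LZ22}, convexity gives uniqueness.

\begin{cor}\label{unique}
If $\lambda_1(\M)>0$, there is $\epsilon_0>0$ with the following property. Two weakly
conformal-harmonic maps $u,v\in W^{2,2}(\M,\Sp^n)$ coincide as soon as $u=v$ and
$\partial_\nu u=\partial_\nu v$ on $\partial\M$, $\int_\M|\Delta u|^2\leq\epsilon_0$
and $\int_\M|\Delta v|^2\leq\epsilon_0$.
\end{cor}

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\M)$, and $C$ for constants depending only
on $(\M,g)$. Repeated Greek indices are summed over a local orthonormal frame. The
space $C_0^\infty$ consists of smooth functions supported in the interior of $\M$. Its
closure $W^{2,2}_0$ consists of the $\phi\in W^{2,2}$ with $\phi=\partial_\nu\phi=0$ on
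$\partial\M$. In dimension four $W^{2,2}\subset W^{1,4}$, so $W^{2,2}\cap L^\infty$ is
a Banach algebra.

We use three classical facts. The first is Sobolev's inequality:
\begin{equation}\label{sobolev}
\|\phi\|_4\leq C\|\nabla\phi\|_2\ \text{ on }W^{1,2}_0,\qquad
\|\phi\|_2\leq C\|\nabla\phi\|_{4/3}\ \text{ on }W^{1,4/3}_0 .
\end{equation}
The second is that $\Delta:W^{2,2}\cap W^{1,2}_0\to L^2$ is an isomorphism
\cite[Chapter 5]{Ta11}, so that
\begin{equation}\label{elliptic}
\|\phi\|_4+\|\nabla\phi\|_4+\|\nabla^2\phi\|_2\leq C\|\Delta\phi\|_2
\quad\text{on }W^{2,2}\cap W^{1,2}_0 .
\end{equation}
For vector-valued $\phi$ these constants do not depend on the number of components:
sum the squared $L^2$ estimates, and apply the Sobolev embeddings to $|\phi|$ and
$|\nabla\phi|$.

The third is Hardy's inequality $\int_0^a|f/t|^4\,dt\leq(4/3)^4\int_0^a|f'|^4\,dt$ for
$f\in C^1[0,a]$ with $f(0)=0$. Fix a function $\rho$ that is smooth up to the boundary,
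positive in the interior, and equal to ${\rm dist}(\cdot,\partial\M)$ on a collar of
$\partial\M$. Applying Hardy's inequality along the normal geodesics of the collar
gives
\begin{equation}\label{hardy1}
\|\phi/\rho\|_4\leq C\big(\|\nabla\phi\|_4+\|\phi\|_4\big)\leq C\|\Delta\phi\|_2
\quad\text{on }C^\infty_0 .
\end{equation}

Now let $u\in W^{2,2}(\M,\Sp^n)$, and let $P\phi=\phi-(\phi\cdot u)u$ be the tangential
projection. Differentiating $|u|^2=1$ gives
\begin{equation}\label{sphere}
u\cdot\nabla u=0,\qquad u\cdot\Delta u=-|\nabla u|^2,\qquad
\tau:=\tau(u)=P\Delta u=\Delta u+|\nabla u|^2u .
\end{equation}
Consequently
\begin{equation}\label{split}
|\Delta u|^2=|\tau|^2+|\nabla u|^4,\qquad \E(u)=\Q(u)-\int_\M|\nabla u|^4 .
\end{equation}
The last expression is a polynomial on $W^{2,2}(\M,\R^{n+1})$. Its differential at $u$
is $2\ell_u$, where $\ell_u$ is the bounded linear functional
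\[
\ell_u(\phi):=\Q(u,\phi)-2\int_\M|\nabla u|^2\,\nabla u\cdot\nabla\phi .
\]
The map $u$ is \textit{weakly conformal-harmonic} if $\E$ is stationary at $t=0$ along
$(u+t\phi)/|u+t\phi|$, that is, if $\ell_u(P\phi)=0$, for every
$\phi\in C_0^\infty(\M,\R^{n+1})$. In that case
\begin{equation}\label{EL}
\ell_u(P\phi)=0\qquad\text{for all }\phi\in W^{2,2}_0\cap L^\infty(\M,\R^{n+1}).
\end{equation}
Indeed, take $\phi_k\in C_0^\infty$ converging to $\phi$ in $W^{2,2}$ and a.e. Let
$F:\R^{n+1}\to\R^{n+1}$ be smooth and compactly supported, with $F(y)=y$ for
$|y|\leq\|\phi\|_\infty$. Then $F(\phi_k)\in C_0^\infty$. The sequence $PF(\phi_k)$ is
bounded in $W^{2,2}$ and tends to $P\phi$ a.e., hence weakly in $W^{2,2}$, and
\eqref{EL} follows.

\section{A Hardy inequality for conformal-harmonic maps}

In this section we prove Theorem \ref{hardy}. Let $u$ be as in that theorem, and put
$\delta=\epsilon^{1/4}$. We take $\epsilon_1\leq1$, so that by \eqref{split}
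\begin{equation}\label{small}
\|\nabla u\|_4\leq\delta\leq1,\qquad\|\tau\|_2\leq\delta .
\end{equation}

\begin{lem}\label{tension}
If $\epsilon_1$ is small enough, then $\|\rho\,\tau\|_4\leq C\delta$.
\end{lem}

\begin{proof}
Let $X\in C_0^\infty(\M,\so)$ be a field of antisymmetric matrices. Then $P(Xu)=Xu$, so
$\ell_u(Xu)=0$ by \eqref{EL}. Expand this by the product rule. The terms in which $X$
is not differentiated vanish by antisymmetry, and what is left is
\[
\int_\M\Delta u\cdot\big((\Delta X)u+2\nabla_\alpha X\,\nabla_\alpha u\big)
-2|\nabla u|^2\,\nabla_\alpha u\cdot(\nabla_\alpha X)u
+K_{\alpha\beta}\nabla_\alpha u\cdot(\nabla_\beta X)u=0 .
\]
Antisymmetry also gives $u\cdot(\Delta X)u=0$ and
$-\nabla_\alpha u\cdot(\nabla_\alpha X)u=u\cdot\nabla_\alpha X\,\nabla_\alpha u$. By
\eqref{sphere}, the terms without $K$ therefore add up to
$\tau\cdot((\Delta X)u+2\nabla_\alpha X\,\nabla_\alpha u)$. For $a\in\R^{n+1}$ put
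$a\wedge u=au^T-ua^T\in\so$, so that $\tau\cdot(a\wedge u)u=\tau\cdot a$, and define
\[
LX:=\Delta X+2(\nabla_\alpha X\,\nabla_\alpha u)\wedge u .
\]
We have shown that
\begin{equation}\label{law}
\int_\M\tau\cdot(LX)u=-\int_\M K_{\alpha\beta}\nabla_\alpha u\cdot(\nabla_\beta X)u .
\end{equation}
Both sides are continuous in $X$ for the $W^{2,2}$ norm. Hence \eqref{law} holds for
every $X\in W^{2,2}_0(\M,\so)$, bounded or not.

By \eqref{elliptic} and \eqref{small}, for $X\in W^{2,2}\cap W_0^{1,2}(\M,\so)$ we have
\[
\|LX-\Delta X\|_2\leq C\|\nabla u\|_4\|\nabla X\|_4\leq C\delta\|\Delta X\|_2 .
\]
For small $\delta$, the Neumann series shows that $L$ is an isomorphism of this space
onto $L^2(\M,\so)$. Given $h\in L^2(\M,\R^{n+1})$, let $Y\in W^{2,2}\cap W^{1,2}_0$
solve $LY=h\wedge u$. Pairing this equation with $Y$ gives
\[
\|\nabla Y\|_2^2\leq C\big(\delta\|\nabla Y\|_2+\|h\|_{4/3}\big)\|Y\|_4 .
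\]
By \eqref{sobolev}, it follows for small $\delta$ that
\begin{equation}\label{Y}
\|Y\|_4+\|\nabla Y\|_2\leq C\|h\|_{4/3}.
\end{equation}

Since $\rho$ and $Y$ both vanish on $\partial\M$, the product $\rho Y$ lies in
$W^{2,2}_0$. Moreover
\[
L(\rho Y)=\rho\,h\wedge u+Z,\qquad |Z|\leq C\big(|\nabla Y|+|Y|+|Y||\nabla u|\big).
\]
Taking $X=\rho Y$ in \eqref{law}, and using \eqref{small} and \eqref{Y}, we obtain
\[
\Big|\int_\M\rho\,\tau\cdot h\Big|
\leq\|\tau\|_2\|Z\|_2+C\|\nabla u\|_2\|\nabla(\rho Y)\|_2\leq C\delta\|h\|_{4/3}.
\]
As $L^2$ is dense in $L^{4/3}$, the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
By summing over components, and by density and Fatou's lemma, we may assume that
$w\in C_0^\infty(\M,\R)$. We estimate the two parts of $\Delta u=\tau-|\nabla u|^2u$ in
turn. Lemma \ref{tension} and \eqref{hardy1} give
\begin{equation}\label{tangential}
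\|w\tau\|_2\leq\|w/\rho\|_4\|\rho\,\tau\|_4\leq C\delta\|\Delta w\|_2 .
\end{equation}
For the normal part, apply \eqref{elliptic} to $wu$ and to $w$. Since $|u|=1$ and
$\|\nabla u\|_4\leq1$, the product rule gives
\begin{align*}
\|w\nabla^2u\|_2&\leq\|\nabla^2(wu)\|_2+C\|\Delta w\|_2\\
&\leq C\|\Delta(wu)\|_2+C\|\Delta w\|_2\leq C\big(\|w\Delta u\|_2+\|\Delta w\|_2\big).
\end{align*}
The second inequality in \eqref{sobolev}, applied to $w|\nabla u|^2$, now yields
\begin{equation}\label{normal}
\begin{aligned}
\big\|w|\nabla u|^2\big\|_2
&\leq C\|\nabla w\|_4\|\nabla u\|_4^2+C\|\nabla u\|_4\|w\nabla^2u\|_2\\
&\leq C\delta\big(\|w\Delta u\|_2+\|\Delta w\|_2\big).
\end{aligned}
\end{equation}
Adding \eqref{tangential} and \eqref{normal}, we get
$\|w\Delta u\|_2\leq C\delta(\|w\Delta u\|_2+\|\Delta w\|_2)$. The left side is finite,
so for small $\delta$ we conclude that $\|w\Delta u\|_2\leq C\delta\|\Delta w\|_2$.
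\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon_1\leq1$ be as in Theorem \ref{hardy}. Put $\delta=\epsilon^{1/4}$ and
$w=v-u\in W^{2,2}_0\cap L^\infty$. From \eqref{split} and the identity
\[
|\nabla v|^4-|\nabla u|^4=\big(\nabla(u+v)\cdot\nabla w\big)^2
+2|\nabla u|^2\big(2\nabla u\cdot\nabla w+|\nabla w|^2\big)
\]
we get
\begin{equation}\label{identity}
\E(v)-\E(u)-\Q(w)=2\ell_u(w)
-\int_\M\Big[\big(\nabla(u+v)\cdot\nabla w\big)^2+2|\nabla u|^2|\nabla w|^2\Big].
\end{equation}
The last integral lies between $0$ and
$6\delta^2\|\nabla w\|_4^2\leq C\delta^2\|\Delta w\|_2^2$.

It remains to estimate $\ell_u(w)$. Let $q=|w|^2$. Since $|u|=|v|=1$, we have
$2u\cdot w=-q$, that is, $2Pw=2w+qu$. By \eqref{EL} and \eqref{sphere},
\begin{align*}
-2\ell_u(w)=\ell_u(qu)=\int_\M\Big[&-|\nabla u|^2\Delta q
+2\nabla_\alpha q\,\nabla_\alpha u\cdot\Delta u\\
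&+q\big(|\Delta u|^2-2|\nabla u|^4+K(\nabla u,\nabla u)\big)\Big].
\end{align*}
Here $|\nabla q|\leq2|w||\nabla w|$, $|\Delta q|\leq2|w||\Delta w|+2|\nabla w|^2$ and
$|\nabla u|^2\leq|\Delta u|$. So the integrand is bounded in absolute value by
$C(G|\Delta w|+G^2)$, where
\[
G:=|w||\Delta u|+\big(|w|+|\nabla w|\big)|\nabla u| .
\]
Theorem \ref{hardy}, H\"older's inequality and \eqref{elliptic} give
$\|G\|_2\leq C\delta\|\Delta w\|_2$. Thus $|\ell_u(w)|\leq C\delta\|\Delta w\|_2^2$,
and \eqref{expansion} follows from \eqref{identity}.

Next, since $\|\nabla w\|_2^2\leq\|w\|_2\|\Delta w\|_2$, we have
\begin{equation}\label{garding}
\Q(w)\geq\|\Delta w\|_2^2-C\|\nabla w\|_2^2\geq\tfrac12\|\Delta w\|_2^2-C\|w\|_2^2 .
\end{equation}
If $\lambda_1(\M)>0$, then $\|w\|_2^2\leq\Q(w)/\lambda_1(\M)$, and so
$\Q(w)\geq c\|\Delta w\|_2^2$ with $c=c(\M)>0$. Together with \eqref{expansion}, this
proves \eqref{convexity} for small $\epsilon_0$.

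For the converse, let $\gamma(\theta)=(\cos\theta,\sin\theta,0,\dots,0)$. For a smooth
function $f$ we have $\nabla(\gamma(f))=\gamma'(f)\nabla f$ and
$\tau(\gamma(f))=\gamma'(f)\Delta f$, whence
\begin{equation}\label{circle}
\E(\gamma(f))=\Q(f),\qquad|\Delta(\gamma(f))|\geq|\Delta f| .
\end{equation}
Suppose that energy convexity holds, and let $f\in C_0^\infty$. The pair
$u\equiv\gamma(0)$, $v=\gamma(sf)$ is $\epsilon_0$-admissible for small $s>0$. Hence
\eqref{convexity} and \eqref{circle} give $\|\Delta f\|_2^2\leq C\Q(f)$. By
\eqref{elliptic} and density, $\lambda_1(\M)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
By \eqref{split}, both $(u,v)$ and $(v,u)$ are $\epsilon_0$-admissible. Adding the two
inequalities \eqref{convexity} gives $\Delta(v-u)=0$, so $u=v$ by \eqref{elliptic}.
\end{proof}

\begin{rmk}
Whatever the sign of $\lambda_1(\M)$, \eqref{expansion} and \eqref{garding} show that
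\eqref{convexity} holds up to a term of order zero. For small $\epsilon$, every
$\epsilon$-admissible pair satisfies
\[
\frac14\int_\M|\Delta v-\Delta u|^2\leq\E(v)-\E(u)+C\int_\M|v-u|^2 .
\]
\end{rmk}

\begin{rmk}
We used only that $K$ is a bounded symmetric tensor. Replacing it by $0$ gives
\eqref{convexity} for the intrinsic bienergy and weakly intrinsic biharmonic maps, on
every $\M$. On the unit ball this inequality is due to Laurain and Lin \cite{LL21}.
\end{rmk}

\appendix

\section{Positivity of the Paneitz operator}\label{app}

We first verify the counterexample. This does not use the estimates above.

\begin{proof}[Proof of Proposition \ref{example}]
In local upper half-space coordinates, $g_\Sigma=z^{-2}(dx^2+dy^2+dz^2)$. Then
\[
z^2g=dx^2+dy^2+dz^2+z^2dt^2
\]
is the Euclidean metric, with $(z,t)$ as polar coordinates in one plane. So $\M$ is
locally conformally flat. Since ${\rm Ric}=-2g_\Sigma$ and ${\rm Sc}=-6$, we have
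\[
K=-4g+4g_\Sigma=-4\,dt^2 .
\]

Let $f=\sin^2t$, so that $v_s=\gamma(sf)$. Both $f$ and $f'=\sin2t$ vanish at $t=0$ and
$t=\pi$. Hence every $v_s$ has the boundary data of the constant map $v_0$. By
\eqref{circle},
\[
\E(v_s)=s^2\Q(f)=s^2\,{\rm Vol}(\Sigma)\int_0^\pi\big(4\cos^22t-4\sin^22t\big)\,dt=0 .
\]
Given any $\epsilon_0>0$, the pair $(v_0,v_s)$ is $\epsilon_0$-admissible for small
$s\neq0$. The left side of \eqref{convexity} is then positive, and the right side is
zero.

To see that $v_s$ is conformal-harmonic, write a smooth compactly supported tangent
field along $v_s$ as $a\gamma'(sf)+\psi$, where $a\in C_0^\infty(\M,\R)$ and the first
two components of $\psi$ vanish. Then $\ell_{v_s}(\psi)=0$, because the other components
of $v_s$ vanish. Differentiating $\E(\gamma(sf+ra))=\Q(sf+ra)$ at $r=0$ gives
\[
\ell_{v_s}\big(a\gamma'(sf)\big)=s\,\Q(f,a)=s\int_\M a\,\big(f''''+4f''\big)=0,
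\]
since $f''=2\cos 2t$. Finally, $v_s\to v_0$ smoothly as $s\to0$, so uniqueness fails at
arbitrarily small bienergy.
\end{proof}

\begin{rmk}
The failure is not confined to one length. On $[0,T]\times\Sigma$ with $T>\pi$, put
$k=\pi/T$. Then $\Q(\sin^2kt)=2Tk^2(k^2-1){\rm Vol}(\Sigma)<0$, so by \eqref{circle}
the constant maps are not even local minimizers of $\E$.
\end{rmk}

\begin{rmk}\label{positive}
In dimension four the form $\Q$ on $C_0^\infty$ is conformally invariant \cite{Pa83}.
By \eqref{elliptic}, it follows that $\lambda_1(\M)>0$ whenever some metric conformal to
$g$ has $K\geq0$. A flat metric has $K=0$, and a metric of constant curvature one has
$K=2g$. Thus energy convexity holds on every $\M$ that is conformal to a flat manifold
or admits a conformal immersion into $\Sp^4$. By Kuiper's theorem \cite{Ku49}, the
developing map provides such an immersion for every simply connected locally
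conformally flat $\M$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Be08}
V.~B\'erard, \emph{Un analogue conforme des applications harmoniques},
C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 985--988.

\bibitem{BM12}
O.~Biquard and F.~Madani, \emph{A construction of conformal-harmonic maps},
C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 967--970.

\bibitem{Ca18}
J.~S. Case, \emph{Boundary operators associated to the Paneitz operator},
Indiana Univ. Math. J. \textbf{67} (2018), 293--327.

\bibitem{CWY99}
S.-Y.~A. Chang, L.~Wang, and P.~C. Yang, \emph{A regularity theory of biharmonic maps},
Comm. Pure Appl. Math. \textbf{52} (1999), 1113--1137.

\bibitem{CM08}
T.~H. Colding and W.~P. Minicozzi II, \emph{Width and finite extinction time of Ricci
flow}, Geom. Topol. \textbf{12} (2008), 2537--2586.

\bibitem{He02}
F.~H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, second ed.,
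Cambridge University Press, 2002.

\bibitem{HHW14}
J.~Hineman, T.~Huang, and C.~Wang, \emph{Regularity and uniqueness of a class of
biharmonic map heat flows}, Calc. Var. Partial Differential Equations \textbf{50}
(2014), 491--524.

\bibitem{HM12}
P.~Hornung and R.~Moser, \emph{Intrinsically biharmonic maps into homogeneous spaces},
Adv. Calc. Var. \textbf{5} (2012), 411--425.

\bibitem{Ji86}
G.~Y. Jiang, \emph{2-harmonic maps and their first and second variational formulas},
Chinese Ann. Math. Ser. A \textbf{7} (1986), 389--402.

\bibitem{Ku08}
Y.~B. Ku, \emph{Interior and boundary regularity of intrinsic biharmonic maps to
spheres}, Pacific J. Math. \textbf{234} (2008), 43--67.

\bibitem{Ku49}
N.~H. Kuiper, \emph{On conformally-flat spaces in the large},
Ann. of Math. (2) \textbf{50} (1949), 916--924.

\bibitem{LR08}
T.~Lamm and T.~Rivi\`ere, \emph{Conservation laws for fourth order systems in four
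dimensions}, Comm. Partial Differential Equations \textbf{33} (2008), 245--262.

\bibitem{LL21}
P.~Laurain and L.~Lin, \emph{Energy convexity of intrinsic bi-harmonic maps and
applications I: Spherical target}, J. Reine Angew. Math. \textbf{772} (2021), 53--81.

\bibitem{LaR13}
P.~Laurain and T.~Rivi\`ere, \emph{Energy quantization for biharmonic maps},
Adv. Calc. Var. \textbf{6} (2013), 191--216.

\bibitem{LRT26}
L.~Lin, A.~Ramirez-Luna, and F.~Tastan, \emph{Existence of extrinsic quasi-biharmonic
maps and conformally extremal metrics -- Part I: compactness of almost quasi-biharmonic
maps}, arXiv:2612.13939.

\bibitem{LZ22}
L.~Lin and J.~Zhu, \emph{Uniqueness of conformal-harmonic maps on locally conformally
flat 4-manifolds}, arXiv:2206.05874.

\bibitem{Mo08}
R.~Moser, \emph{A variational problem pertaining to biharmonic maps},
Comm. Partial Differential Equations \textbf{33} (2008), 1654--1689.

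\bibitem{Pa83}
S.~M. Paneitz, \emph{A quartic conformally covariant differential operator for arbitrary
pseudo-Riemannian manifolds (summary)}, SIGMA \textbf{4} (2008), Paper 036.

\bibitem{St03}
P.~Strzelecki, \emph{On biharmonic maps and their generalizations},
Calc. Var. Partial Differential Equations \textbf{18} (2003), 401--432.

\bibitem{Ta11}
M.~E. Taylor, \emph{Partial differential equations I. Basic theory}, second ed.,
Springer, 2011.

\bibitem{Wa04}
C.~Wang, \emph{Biharmonic maps from $\R^4$ into a Riemannian manifold},
Math. Z. \textbf{247} (2004), 65--87.

\bibitem{Wa04s}
C.~Wang, \emph{Remarks on biharmonic maps into spheres},
Calc. Var. Partial Differential Equations \textbf{21} (2004), 221--242.

\end{thebibliography}
\end{document}
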